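\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Pro}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ct}{\mathcal{C}_t}
\newcommand{\bt}{\mathbf{T}}

\title[A union bound in 1-Wasserstein distance]{A union bound for the
deviations of empirical measures in 1-Wasserstein distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of E.~Boissard's deviation inequality for the
$1$-Wasserstein distance between a measure on a Polish space and its
empirical version, under a transport-entropy inequality. Test functions are
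bounded from above by finitely many Lipschitz envelopes, and a union bound
concludes. The proof needs no tensorization theorem, no dual form of the
transport inequality and no estimate of the mean distance. It gives a
stronger bound under the same hypotheses and with the same covering number.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Generalities}

Let $(E,d)$ be a Polish space, let $X_1,\dots,X_n$ be independent random
points of $E$ with the same law $\mu$, and let
\[
 L_n=\frac1n\sum_{i=1}^n\delta_{X_i}
\]
be their empirical measure. This note is about upper bounds on
$\pr(W_1(L_n,\mu)\ge t)$ that hold for every $n$, when $\mu$ satisfies a
transport-entropy inequality.

On $\R^d$, such bounds are due to F.~Bolley, A.~Guillin and C.~Villani
\cite{BGV}. They truncate $\mu$ to a ball, cover the set of probability
measures on that ball, and apply a Sanov-type estimate to each piece of the
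cover. The main theorem of E.~Boissard \cite[Theorem 2.2]{B} treats any
Polish space and any convex transport-entropy inequality for $W_1$. His
proof has two parts. A tensorization theorem of N.~Gozlan and C.~L\'eonard
\cite{GL} shows that $W_1(L_n,\mu)$ concentrates around its mean. The mean
is then estimated by a covering argument.

Concentration around the mean has remained a standard route, see
\cite{FF,WB,Lei,J}. Multiscale partitions give sharper estimates under
assumptions of finite dimension \cite{FG,DFM}. For the theorem of \cite{B}
in its full generality, the original proof is the simplest one that we know
of in the literature.

Our purpose is to show that the mean can be avoided. The supremum of a
family of $1$-Lipschitz functions is again $1$-Lipschitz, and this is enough
to bound $W_1(L_n,\mu)$ by finitely many centered empirical averages of
$1$-Lipschitz functions, plus an error \emph{that does not depend on the
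sample}. The theorem then follows from a union bound.

The rest of this section fixes definitions. Section \ref{sec:results} states
the results and compares the method with earlier ones. Section
\ref{sec:proof} contains the proofs. Beyond textbook facts, they use only
the duality formula \eqref{eq:KR} below.

\subsection{Background on transportation inequalities}

\subsubsection{The Wasserstein distance}

Fix $x_0\in E$. We write $\nu(f)=\int f\,d\nu$, and $\Pro_1(E)$ for the set
of Borel probability measures that integrate $d(x_0,\cdot)$. Let $\F$ be the
class of $1$-Lipschitz functions $f:E\to\R$ with $f(x_0)=0$. Each $f\in\F$
satisfies $|f|\le d(x_0,\cdot)$.

For $\mu,\nu\in\Pro_1(E)$, the distance $W_1(\nu,\mu)$ is the infimum of
$\E\,d(X,Y)$ over all pairs $X\sim\nu$, $Y\sim\mu$. The
Kantorovich--Rubinstein theorem (see \cite[Remark 6.5]{V}) states that
\begin{equation}\label{eq:KR}
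 W_1(\nu,\mu)=\sup_{f\in\F}\,\bigl[\nu(f)-\mu(f)\bigr].
\end{equation}

\subsubsection{Transport-entropy inequalities}

The relative entropy $H(\nu|\mu)$ equals $\nu(\log\rho)$ if $\nu$ has a
density $\rho$ with respect to $\mu$, and $+\infty$ if it has none. Unless
we say otherwise, $\alpha:[0,\infty)\to[0,\infty]$ is convex and
nondecreasing, with $\alpha(0)=0$. We set $\alpha=0$ on $[-\infty,0)$, and
\[
 \alpha^\circledast(\theta)=\sup_{r\ge0}\,\bigl[\theta r-\alpha(r)\bigr]
 \in[0,\infty],\qquad\theta\ge0 .
\]

\begin{definition}
A measure $\mu\in\Pro_1(E)$ satisfies the inequality $\alpha(\mathcal T_d)$
when
\begin{equation}\label{eq:T}
 \alpha\bigl(W_1(\nu,\mu)\bigr)\le H(\nu|\mu)
 \qquad\text{for every }\nu\in\Pro_1(E).
\end{equation}
The case $\alpha(r)=r^2/C$ is called $\bt_1(C)$.
\end{definition}

\section{Results and applications}\label{sec:results}

\subsection{General bounds}

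Let $K\subset E$ be a compact set containing $x_0$. We denote by $\F_K$ the
class of $1$-Lipschitz functions $K\to\R$ that vanish at $x_0$, and by
$\mathcal N(\F_K,\delta)$ the least number of uniform balls of radius
$\delta$ that cover it. This number is finite by the Arzel\`a--Ascoli
theorem. For $N\ge1$ we put
\[
 \Gamma(N,n)=\inf_{\lambda>0}\frac1\lambda
 \bigl[\log N+n\alpha^\circledast(\lambda/n)\bigr]\in[0,\infty].
\]

\begin{theorem}\label{thm:main}
Let $\mu$ satisfy $\alpha(\mathcal T_d)$, and assume that
$\int e^{a d(x_0,x)}\mu(dx)\le2$ for some $a>0$. Let $t>0$, and let
$K\ni x_0$ be a compact set with
\begin{equation}\label{eq:K}
 \mu(K^c)\le
 \left[\frac{32}{at}\log\frac{32}{at}-\frac{32}{at}+1\right]^{-1},
\end{equation}
where $0^{-1}=+\infty$. Put $\Ct=\mathcal N(\F_K,t/8)$. Then, for every
$n\ge1$,
\begin{equation}\label{eq:new}
 \pr\bigl(W_1(L_n,\mu)\ge t\bigr)\le\Ct\,e^{-n\alpha(5t/8)},
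\end{equation}
and consequently
\begin{equation}\label{eq:old}
 \pr\bigl(W_1(L_n,\mu)\ge t\bigr)\le
 \exp\Bigl[-n\alpha\bigl(t/2-\Gamma(\Ct,n)\bigr)\Bigr].
\end{equation}
\end{theorem}

The hypotheses and the conclusion \eqref{eq:old} are those of
\cite[Theorem 2.2]{B}. The form \eqref{eq:new} is easier to apply, as there
is no $\Gamma$ to compute. In the next two statements, $a$, $K$ and $\Ct$
are as in the theorem.

\begin{corollary}\label{cor:T1}
Under $\bt_1(C)$,
\[
 \pr\bigl(W_1(L_n,\mu)\ge t\bigr)\le
 \Ct\exp\Bigl(-\frac{25}{64C}\,nt^2\Bigr).
\]
\end{corollary}

\begin{corollary}\label{cor:mod}
If $W_1(\nu,\mu)\le C\bigl(H(\nu|\mu)+\sqrt{H(\nu|\mu)}\bigr)$ for all
$\nu\in\Pro_1(E)$, and if $t\le C/2$, then
\[
 \pr\bigl(W_1(L_n,\mu)\ge t\bigr)\le
 \Ct\exp\Bigl(-\frac{(\sqrt2-1)^2}{C^2}\,nt^2\Bigr).
\]
\end{corollary}

\begin{proof}[Proof of Corollaries \ref{cor:T1} and \ref{cor:mod}]
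For the first, take $\alpha(r)=r^2/C$ in \eqref{eq:new}. For the second,
take $\alpha(r)=\frac14(\sqrt{1+4r/C}-1)^2$, the inverse of the concave
increasing function $y\mapsto C(y+\sqrt y)$. Since
$\sqrt{1+v}-1\ge(\sqrt2-1)v$ on $[0,1]$, we have
$\alpha(5t/8)\ge\alpha(t/2)\ge(\sqrt2-1)^2t^2/C^2$.
\end{proof}

In \cite[Corollaries 2.3 and 2.4]{B}, the constants in the exponents are
$1/(8C)$ and $(\sqrt2-1)^2/(2C^2)$.

Theorem \ref{thm:main} comes from a choice of parameters in the next
statement, which requires neither an exponential moment nor the convexity
of $\alpha$. Write
\[
 m_K=\int_{K^c}d(x_0,x)\,\mu(dx).
\]

\begin{theorem}\label{thm:free}
Let $\mu\in\Pro_1(E)$ satisfy \eqref{eq:T} for a nondecreasing function
$\alpha$, not necessarily convex. For every compact $K\ni x_0$ and all
$\delta>0$, $s\ge0$, $n\ge1$,
\[
 \pr\bigl(W_1(L_n,\mu)\ge s+2\delta+2m_K\bigr)
 \le\mathcal N(\F_K,\delta)\,e^{-n\alpha(s)}.
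\]
\end{theorem}

\subsection{Comments}

We first explain where the simplification comes from. Like \cite{B}, we
start from a cover of $\F_K$. In \cite{B}, a test function is compared with
a Lipschitz extension of the center of its ball. The difference has no sign
outside $K$, and this leaves the random remainder
$2\int_{K^c}d(x_0,x)\,L_n(dx)$. Its integrand is in general not Lipschitz,
so \eqref{eq:T} does not directly control its deviations. It is estimated in
expectation, and tensorization is then needed to return from the expectation
to a tail bound.

We compare a test function with the upper envelope of all the test functions
in its ball. The difference now has a sign, so its integral against $L_n$
can be dropped. This removes the tensorization theorem, the maximal
inequality and the extension of Lipschitz functions. What remains is a bound
for a single empirical average, which we derive from \eqref{eq:T} without
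the Bobkov--G\"otze criterion. Finally, the Orlicz--H\"older estimate of
$m_K$ in \cite{B} is replaced by the pointwise inequality that underlies it.

The ingredients are classical. One-sided approximation of test functions is
the bracketing method of Blum \cite{Bl} and DeHardt \cite{DH}; see
\cite[Theorem 2.4.1]{VW}, and \cite{vdV} for smooth classes on unbounded
domains. For convex $\alpha$, the bound for a single average (Lemma
\ref{lem:one}) is in \cite[Section 3]{GL}. We prove it by the conditioning
argument of Csisz\'ar \cite{C}; applying a transport inequality to a
conditioned law is Marton's idea \cite{M}. A union bound is also used in
\cite{BGV}, over a cover of a space of measures. Our contribution is the
observation that the upper brackets can be taken in $\F$ itself, with no
increase in their number, so that the transport inequality applies to them
without loss.

The constant $\Ct$ is the same as in \cite{B}, so any estimate of it, for
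instance on $\R^d$ or on path space, can be inserted in \eqref{eq:new}. We
do not improve its dependence on $t$, for which \cite{FG,DFM} do better in
finite dimension. Nor does the argument give concentration of
$W_1(L_n,\mu)$ around its mean.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:free}}
\label{sec:proof}

The main step is deterministic.

\begin{lemma}\label{lem:env}
Let $\mu\in\Pro_1(E)$, let $K\ni x_0$ be compact and let $\delta>0$. There
is a family of at most $\mathcal N(\F_K,\delta)$ functions $h_j\in\F$ such
that, for every $\nu\in\Pro_1(E)$,
\[
 W_1(\nu,\mu)\le\max_j\,\bigl[\nu(h_j)-\mu(h_j)\bigr]+2\delta+2m_K .
\]
\end{lemma}

\begin{proof}
Cover $\F_K$ by $\mathcal N(\F_K,\delta)$ balls of radius $\delta$. Let
$\mathcal G_j$ be the set of those $f\in\F$ whose restriction to $K$ lies in
the $j$-th ball. These sets cover $\F$. Discard the empty ones, and put
\[
 h_j(x)=\sup_{g\in\mathcal G_j}g(x),\qquad x\in E .
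\]
As a supremum of $1$-Lipschitz functions vanishing at $x_0$, the function
$h_j$ belongs to $\F$. Two members of $\mathcal G_j$ differ by at most
$2\delta$ on $K$, and by at most $2d(x_0,\cdot)$ everywhere. Hence, for
$f\in\mathcal G_j$,
\[
 f\le h_j\le f+2\delta+2d(x_0,\cdot)\mathbf 1_{K^c}.
\]
Integrate the first inequality against $\nu$ and the second against $\mu$:
\[
 \nu(f)-\mu(f)\le\nu(h_j)-\mu(h_j)+2\delta+2m_K .
\]
The lemma follows from \eqref{eq:KR}.
\end{proof}

Next we bound the deviations of one empirical average.

\begin{lemma}\label{lem:one}
Let $\mu\in\Pro_1(E)$ satisfy \eqref{eq:T} with $\alpha$ nondecreasing. For
$h\in\F$ and $s\ge0$,
\[
 \pr\bigl(L_n(h)-\mu(h)\ge s\bigr)\le e^{-n\alpha(s)}.
\]
\end{lemma}

\begin{proof}
Call this event $A$; we may assume that $p=\pr(A)>0$. By symmetry, all the
$X_i$ have the same law $\nu$ conditionally on $A$. As $\nu\le\mu/p$, this
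law lies in $\Pro_1(E)$ and has a bounded density $\rho$ with respect to
$\mu$. In particular $\rho\log\rho$ is bounded, so $\log\rho\in L^1(\nu)$.
We have
\[
 W_1(\nu,\mu)\ge\nu(h)-\mu(h)=\E\bigl[L_n(h)-\mu(h)\,\big|\,A\bigr]\ge s,
\]
and so $H(\nu|\mu)\ge\alpha(s)$. By independence and Jensen's inequality,
\[
 1=\E\prod_{i=1}^n\rho(X_i)
 \ge p\,\E\Bigl[\exp\sum_{i=1}^n\log\rho(X_i)\,\Big|\,A\Bigr]
 \ge p\,e^{nH(\nu|\mu)}\ge p\,e^{n\alpha(s)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
If $W_1(L_n,\mu)\ge s+2\delta+2m_K$, then Lemma \ref{lem:env} gives
$L_n(h_j)-\mu(h_j)\ge s$ for some $j$. There are at most
$\mathcal N(\F_K,\delta)$ such events, and by Lemma \ref{lem:one} each has
probability at most $e^{-n\alpha(s)}$.
\end{proof}

It remains to insert the constants.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u=32/(at)$. The exponential function lies above its tangent at
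$\log u$, that is,
\[
 uy\le(e^y-1)+(u\log u-u+1),\qquad y\in\R .
\]
Take $y=a\,d(x_0,x)\ge0$ and integrate over $K^c$ against $\mu$. The first
term on the right contributes at most $1$ by the moment assumption, and the
second at most $1$ by \eqref{eq:K}. Thus $m_K\le2/(ua)=t/16$. With
$\delta=t/8$ and $s=5t/8$ we get $s+2\delta+2m_K\le t$, and Theorem
\ref{thm:free} gives \eqref{eq:new}.

To deduce \eqref{eq:old}, write $\Gamma=\Gamma(\Ct,n)$. We may assume
$\Gamma<t/2$, since otherwise the right-hand side equals $1$. Let
$r=\Gamma+t/8$. As $r>\Gamma$, there is $\lambda>0$ such that
\[
 \log\Ct\le\lambda r-n\alpha^\circledast(\lambda/n)\le n\alpha(r),
\]
where the second inequality is the definition of $\alpha^\circledast$. A
convex function vanishing at $0$ is superadditive on $[0,\infty)$, so
$\alpha(5t/8)\ge\alpha(r)+\alpha(t/2-\Gamma)$. Therefore
\[
 \Ct\,e^{-n\alpha(5t/8)}
 \le\Ct\,e^{-n\alpha(r)}\,e^{-n\alpha(t/2-\Gamma)}
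 \le e^{-n\alpha(t/2-\Gamma)}.\qedhere
\]
\end{proof}

\begin{remark}
It is noted in \cite{B} that $t/2$ can be replaced by $ct$ in
\eqref{eq:old}, for any $0<c<1$, at the price of a larger covering number.
This also follows from Theorem \ref{thm:free}. Take $\delta=(1-c)t/8$, a
compact set $K\ni x_0$ with $m_K\le\delta$ (the finite measure
$d(x_0,x)\mu(dx)$ is tight), and $s=(1+c)t/2$. The last paragraph of the
proof then applies with $\mathcal N(\F_K,\delta)$ in place of $\Ct$ and
$r=\Gamma+s-ct$.
\end{remark}

\end{document}
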